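\documentclass[12pt, a4paper]{amsart}
\usepackage{amsfonts,latexsym}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\sign}{\operatorname{sign}}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the Schur $\ell_1$ theorem for filters]
{A short proof of the Schur $\ell_1$ theorem for filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Avil\'es,
Cascales, Kadets and Leonov on filters along which weak convergence
in $\ell_1$ implies norm convergence. Bessel's inequality takes the
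place of Dvoretzky's theorem, and no basic sequence techniques are
needed. We also answer their question whether every simple Schur
filter is a Schur filter: the answer is negative.
\end{abstract}

\maketitle

\section{Preliminaries}

By the Schur theorem, a weakly null sequence in $\ell_1$ is norm
null. When limits are taken along a filter, this may remain true or
become false, depending on how the filter treats partitions into
finite sets. The precise result is due to Avil\'es, Cascales, Kadets
and Leonov \cite[Theorem 2.6]{ackl}: the Schur theorem holds along
$\F$ for all coordinate-wise null sequences exactly when $\F$ is
block-respecting. For diagonal filters the restriction on the
sequences can be dropped \cite[Theorem 3.5]{ackl}. The sufficient
condition was later carried over to measures with values in lattice
groups and topological groups \cite{bdp}, \cite{bd}.

In \cite{ackl} necessity is deduced from Dvoretzky's theorem on
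almost Euclidean sections. Sufficiency is obtained by extracting a
small perturbation of a block-basis and showing that it is equivalent
to a weighted canonical basis of $\ell_1$.

The aim of this note is to prove the same results without either
tool. For necessity we write down explicit vectors and apply Bessel's
inequality. For sufficiency we cut the indices and the coordinates by
one and the same sequence of integers. This makes the matrix of the
sequence block tridiagonal up to a fixed error, and a functional
witnessing the failure of weak convergence can be read off from the
signs of its entries. The whole proof of the characterization is that
of Theorem \ref{main} below, and it uses no lemmas. Section 3
contains its consequences for Schur filters, including the answer to
a question from \cite{ackl}.

The ingredients have a history. The sufficiency argument is a form of
the classical gliding hump. Skipping blocks is used in \cite{ackl}
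and is routine in the study of Q-points; see for instance
\cite{amps}. The plan of bounding, block by block, the number of
large values of a functional also comes from \cite{ackl}. Rademacher
blocks in $\ell_1$ are classical: Macphail \cite{mac} used them to
construct an unconditionally but not absolutely convergent series.

We keep the terminology of \cite{ackl}, and quote that paper by the
numbering of its arXiv version. All filters live on a countably
infinite set, usually $\N=\{1,2,\ldots\}$, and are {\it free}, that
is, contain all cofinite sets. We write $x_n\to_\F x$ when
$\{n: x_n\in U\}\in\F$ for each neighborhood $U$ of $x$. If no filter
is mentioned, convergence is the ordinary one. A set is
{\it stationary} if it meets all members of $\F$, or equivalently if
its complement is not in $\F$. Stationary sets are infinite, and two
more facts follow at once from the definitions:
\begin{itemize}
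\item scalars $a_n$ fail to $\F$-converge to $0$ if and only if
$\{n:|a_n|>\eps\}$ is stationary for some $\eps>0$;
\item if a union of finitely many sets is stationary, then so is one
of them.
\end{itemize}

The scalars are real. The $k$-th coordinate of $x\in\ell_1$ is
denoted by $x(k)$, and $f\in\ell_\infty=\ell_1^*$ acts by
$f(x)=\sum_k f(k)x(k)$. Intervals are intervals of integers.

\section{Simplified Schur property for filters}

We begin with the two notions to be compared.

\begin{definition}
A filter $\F$ is a {\it simple Schur filter} (has the {\it simplified
Schur property}) if $\|x_n\|\to_\F0$ whenever $(x_n)\subset\ell_1$
tends to $0$ coordinate-wise in the ordinary sense and weakly along
$\F$.
\end{definition}

\begin{definition}
A filter $\F$ is {\it block-respecting} if, whenever a stationary set
$I$ is partitioned into finite blocks $D_1,D_2,\ldots$, some
stationary $J\subset I$ has at most one point in each block.
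\end{definition}

Empty blocks play no role here. Asking for exactly one point in each
non-empty block, as in \cite{ackl}, gives the same class of filters,
because $J$ may be enlarged.

\begin{theorem}[{\cite[Theorem 2.6]{ackl}}]\label{main}
The simple Schur filters are precisely the block-respecting ones.
\end{theorem}

\begin{proof}
{\it Sufficiency.} Let $\F$ be block-respecting, let $x_n\to0$
coordinate-wise, and suppose that $I=\{n:\|x_n\|>5\eps\}$ is
stationary for some $\eps>0$. We show that $(x_n)$ is not weakly
$\F$-null. Put $m_{-1}=m_0=0$ and for $i=0,1,\ldots$ take
$m_{i+1}>m_i$ so large that
$$
\sum_{k>m_{i+1}}|x_n(k)|<\eps\quad(n\le m_i),\qquad
\sum_{k\le m_i}|x_n(k)|<\eps\quad(n>m_{i+1}).
$$
This is possible, since the first condition involves finitely many
vectors and the second finitely many coordinates. For $i\ge1$ let
$D_i=(m_{i-1},m_i]$ and $W_i=(m_{i-2},m_{i+1}]$. Then
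$$
\sum_{k\notin W_i}|x_n(k)|<2\eps\qquad(n\in D_i).
$$
Take a stationary $J\subset I$ with at most one point in each $D_i$.
Splitting $J$ into three parts, we may assume that all $i$ with
$J\cap D_i\ne\emptyset$ are congruent modulo $3$. The corresponding
intervals $W_i$ are disjoint, so we can put $f(k)=\sign x_n(k)$ when
$n\in J\cap D_i$ and $k\in W_i$, and $f(k)=0$ for all other $k$. For
$n\in J\cap D_i$ we get
\begin{equation}\label{hump}
f(x_n)\ge\|x_n\|-2\sum_{k\notin W_i}|x_n(k)|>\|x_n\|-4\eps>\eps .
\end{equation}
As $J$ is stationary, $f(x_n)$ does not $\F$-converge to $0$.

\smallskip
{\it Necessity.} Let $\F$ be a simple Schur filter and let a
stationary set $I$ be partitioned into non-empty finite blocks $D_i$.
Label the coordinates of $\ell_1$ by the disjoint union of the finite
cubes $\Omega_i=\{-1,1\}^{D_i}$. For $n\in D_i$ define
$$
x_n(\omega)=\omega_n/|\Omega_i|\quad(\omega\in\Omega_i),\qquad
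x_n(\omega)=0\quad(\omega\notin\Omega_i),
$$
and let $x_n=0$ for $n\notin I$. Each coordinate of $x_n$ is
eventually zero, while $\|x_n\|=1$ on $I$. Hence $(x_n)$ is not
weakly $\F$-null: there are $f\in\ell_\infty$ with $\|f\|\le1$ and
$\eps>0$ for which the set $J=\{n:|f(x_n)|>\eps\}\subset I$ is
stationary.

The functions $\omega\mapsto\omega_n$, $n\in D_i$, are orthonormal
for the uniform probability on $\Omega_i$, and the numbers $f(x_n)$
are the corresponding Fourier coefficients of $f|_{\Omega_i}$. By
Bessel's inequality,
$$
\eps^2|J\cap D_i|\le\sum_{n\in D_i}f(x_n)^2
\le\frac1{|\Omega_i|}\sum_{\omega\in\Omega_i}f(\omega)^2\le1 .
$$
So $J$ is a union of at most $\eps^{-2}$ sets, each having at most
one point in every block. One of these sets is stationary.
\end{proof}

\begin{remark}
No boundedness is assumed in the first half of the proof, and only
bounded sequences are used in the second. The first half also gives
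the $\ell_1$-subsequence of \cite[Lemma 2.5]{ackl}. Indeed, let
$(a_n)_{n\in J}$ be finitely supported, and for $n\in J\cap D_i$
multiply $f$ on $W_i$ by $\sign a_n$. The estimate (\ref{hump}) then
yields
$$
\Big\|\sum_{n\in J}a_nx_n\Big\|\ge\sum_{n\in J}|a_n|(\|x_n\|-4\eps)
\ge\frac15\sum_{n\in J}|a_n|\,\|x_n\| .
$$
\end{remark}

\section{Schur filters}

We now remove the assumption of coordinate-wise convergence.

\begin{definition}
A filter $\F$ is a {\it Schur filter} if $\|x_n\|\to_\F0$ for all
weakly $\F$-null sequences $(x_n)\subset\ell_1$.
\end{definition}

\begin{definition}
A filter $\F$ is {\it diagonal} if, given members
$A_1\supset A_2\supset\ldots$ of $\F$, each stationary set has a
stationary subset $J$ with all the sets $J\setminus A_m$ finite.
\end{definition}

\begin{theorem}[{\cite[Theorems 2.6 and 3.5]{ackl}}]\label{schur}
Every Schur filter is block-respecting. Every diagonal
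block-respecting filter is a Schur filter.
\end{theorem}

\begin{proof}
The first assertion is contained in Theorem \ref{main}. The second is
reduced to that theorem as in \cite{ackl}. Suppose that $(x_n)$ is
weakly $\F$-null and $I=\{n:\|x_n\|>\eps\}$ is stationary for some
$\eps>0$. The sets $A_m=\{n:\sum_{k\le m}|x_n(k)|<1/m\}$ decrease and
belong to $\F$. Take a stationary $J\subset I$ with all
$J\setminus A_m$ finite, and replace $x_n$ by $0$ for $n\notin J$.
The new sequence is coordinate-wise null and weakly $\F$-null, but
its norms exceed $\eps$ on $J$. This contradicts Theorem \ref{main}.
\end{proof}

This completes the proof of the theorem of \cite{ackl}. The rest of
the section is an application. It was shown in
\cite[Theorem 3.7]{ackl} that a Schur filter need not be diagonal,
and it was left open there whether a simple Schur filter must be a
Schur filter. We have not found an answer in the literature. A single
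construction deals with both matters.

For $A\subset\N\times\N$ call $A_{(m)}=\{n:(m,n)\in A\}$ the $m$-th
{\it column} of $A$. Given a filter $\F$ on $\N$, let
$$
\tF=\big\{A\subset\N\times\N:\
\{m: A_{(m)}\text{ is cofinite}\}\in\F\big\}.
$$
This is the usual Fubini product of $\F$ and the Fr\'echet filter of
cofinite sets. A set $I$ is $\tF$-stationary exactly when
$\{m:I_{(m)}\text{ is infinite}\}$ is $\F$-stationary, and for
scalars $a_{m,n}$
\begin{equation}\label{iter}
a_{m,n}\to_{\tF}0\iff\limsup_{n\to\infty}|a_{m,n}|\to_\F0 .
\end{equation}

\begin{theorem}\label{product}
For every $\F$ the filter $\tF$ is block-respecting and not diagonal.
It is a Schur filter if and only if $\F$ is.
\end{theorem}

\begin{proof}
Let an $\tF$-stationary set $I$ be partitioned into finite blocks.
Visit each infinite column of $I$ infinitely often, and at each visit
pick in it a point from a block not used before. The chosen points
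form a stationary set, so $\tF$ is block-respecting. The sets
$A_j=\{(m,n):m\ge j\}$ belong to $\tF$. If all $J\setminus A_j$ are
finite, then $J$ has finite columns and is not stationary. So $\tF$
is not diagonal.

If $\tF$ is a Schur filter, then so is $\F$: apply (\ref{iter}) to
double sequences that do not depend on $n$.

Conversely, let $\F$ be a Schur filter and suppose that
$(x_{m,n})\subset\ell_1$ tends to $0$ along $\tF$ weakly but not in
norm. By (\ref{iter}), weak convergence to $0$ along $\tF$ is
preserved when we pass to a subsequence in each column or multiply by
uniformly bounded scalars. So we may assume that $\|x_{m,n}\|=1$ for
all $n$ when $m$ lies in a certain $\F$-stationary set $M$, and that
$x_{m,n}=0$ when $m\notin M$. As in \cite{ackl}, we may also assume
that the $m$-th column converges coordinate-wise to some
$y_m\in\ell_1$. Thinning out each column once more, term by term, we
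arrange that
\begin{gather*}
\sum_{k\le m+n}|x_{m,n}(k)-y_m(k)|<\frac1{m+n},\\
\|x_{m,n+1}-x_{m,n}\|\ge\|y_m-x_{m,n}\|-\frac1n ;
\end{gather*}
the second inequality is available by Fatou's lemma.

The differences $x_{m,n+1}-x_{m,n}$ are weakly $\tF$-null, and they
tend to $0$ coordinate-wise as $m+n\to\infty$. By Theorem \ref{main}
they tend to $0$ in norm along $\tF$. Hence
$r_m:=\limsup_n\|y_m-x_{m,n}\|\to_\F0$. For every $f\in\ell_\infty$
we now have
$$
|f(y_m)|\le\limsup_n|f(x_{m,n})|+\|f\|\,r_m\to_\F0,
$$
and since $\F$ is a Schur filter, $\|y_m\|\to_\F0$. This is
impossible, because $\|y_m\|+r_m\ge1$ on $M$.
\end{proof}

\begin{corollary}
There is a Schur filter which is not diagonal, and there is a simple
Schur filter which is not a Schur filter.
\end{corollary}

\begin{proof}
The Fr\'echet filter is diagonal and block-respecting, so it is a
Schur filter. For this $\F$ the filter $\tF$ is a non-diagonal Schur
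filter; it is the one called $\F_D$ in \cite{ackl}.

Now let $\F$ consist of the sets of natural density $1$. As observed
in \cite{ackl}, it is not block-respecting, since a set with at most
one point in each interval $[2^{i-1},2^i)$ has density $0$. Thus $\F$
is not a Schur filter. By Theorems \ref{product} and \ref{main},
$\tF$ is a simple Schur filter but not a Schur filter.
\end{proof}

\end{document}
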